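\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{Df}{Definition}[section]
\newtheorem{Th}[Df]{Theorem}
\newtheorem{Prop}[Df]{Proposition}
\newtheorem{Lem}[Df]{Lemma}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PP}{\mathbb{P}}

\title{Large deviations for return times and dimension of hyperbolic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove large deviation estimates for return times to balls and for pointwise dimension, assuming neither conformality nor uniform hyperbolicity. If a hyperbolic measure has exponential rates for Birkhoff averages, entropy and Lyapunov exponents, then the Barreira--Pesin--Schmeling lower bound for the dimension holds at scale $r$ outside a set of measure $r^c$. Under exponential mixing, early returns are equally rare. So are late returns when the dimension equals the Lyapunov dimension, but a smooth example shows that this fails in general. The results apply to H\'enon attractors, measures of maximal entropy of smooth surface diffeomorphisms, non-conformal repellers and self-affine measures.
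\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a measurable transformation of a compact metric space $(X,d)$ preserving a probability measure $\mu$. By Poincar\'e's theorem almost every orbit comes back arbitrarily close to its starting point, so the return time
$$\tau_r(x)=\min\{n\ge1: d(g^nx,x)<r\}$$
is almost surely finite. Kac's formula suggests that it is comparable with $1/\mu(B(x,r))$. It should then be of order $r^{-d_\mu}$ when $\mu$ is exact dimensional, that is, when $\log\mu(B(x,r))/\log r$ converges almost everywhere to a constant $d_\mu$. Upper bounds of this kind are due to Boshernitzan \cite{Bos} and to Barreira and Saussol \cite{BS}, and Saussol \cite{Sa} obtained the matching lower bound for rapidly mixing systems. Exact dimensionality holds for every ergodic hyperbolic measure of a $C^{1+\alpha}$ diffeomorphism. This is the Eckmann--Ruelle conjecture, proved by Barreira, Pesin and Schmeling \cite{BPS} on the basis of the work of Ledrappier and Young \cite{LY}.

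For symbolic processes the speed of convergence is well understood. Jain and Bansal \cite{JB} bounded the deviations of repetition times for exponentially $\phi$-mixing processes with exponential rates for entropy. Exact rates were found, under Gibbs or decoupling assumptions, by Abadi, Amorim, Chazottes and Gallo \cite{AACG} and by Cuneo and Raqu\'epas \cite{CR}.

For balls the question was taken up by Coutinho, Rousseau and Saussol \cite{CRS}. They bounded
\begin{equation}\label{rates}
\liminf_{r\to0}\frac{\log\mu(\tau_r\le r^{-d_\mu+\epsilon})}{\log r}
\quad\text{and}\quad
\liminf_{r\to0}\frac{\log\mu(\tau_r\ge r^{-d_\mu-\epsilon})}{\log r}
\end{equation}
from below in terms of two rate functions, one for the pointwise dimension and one for fast returns. They showed that both quantities \eqref{rates} are positive for equilibrium states on conformal repellers. They also observed that for H\'enon maps the results of Chazottes and Collet \cite{CC} reduce the second rate function to the first. The missing ingredient, in general, is a large deviation estimate for the dimension.

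In the conformal case that estimate comes from the G\"artner--Ellis theorem and the spectrum of generalized dimensions computed by Pesin and Weiss \cite{PW}; see also \cite{Caby}. This route is not available in general. The generalized dimension of order zero is the box dimension, which need not exist for non-conformal invariant sets \cite{Ju}, nor even for affine repellers \cite{Box}. The spectrum is known for special or generic families of self-affine measures, as in \cite{BF,Fr}. Shmerkin and Solomyak \cite{SS} proved that for all self-similar measures the generalized dimensions are right continuous at $q=1$, which amounts to a one-sided estimate. For general non-conformal systems we know only of the almost sure theorems \cite{LY,BPS,Fe}. Their proofs apply ergodic and differentiation theorems to conditional measures that depend merely measurably on the point, and give no rate even for Bernoulli measures.

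Here we prove such estimates in every dimension. We assume exponential rates in three limit theorems that involve no conditional measure: those for Birkhoff averages of continuous functions, for entropy and for Lyapunov exponents. We deduce that
$$\mu\{x:\mu(B(x,r))\ge r^{d_\mu-\epsilon}\}\le r^{c},$$
which is the lower bound of \cite{BPS} with a power saving. Under exponential mixing the first quantity in \eqref{rates} is then positive. The second is positive whenever $d_\mu$ equals the Lyapunov dimension. In particular, both are positive for Benedicks--Carleson H\'enon attractors, and for all ergodic measures of maximal entropy of $C^\infty$ surface diffeomorphisms with positive entropy. The difference between the two tails is real: we construct a $C^\infty$ planar repeller for which the second quantity vanishes.

The proof counts the itineraries that can start in a small ball. We show that, at most times, orbits from this ball with a common past itinerary have been separating at a definite exponential speed. A compactness argument in the manner of Bowen \cite{Bo1} then bounds their number of continuations by a partial entropy of Ledrappier and Young. This bound holds on an \emph{open} set of large measure, and the frequency of visits to an open set is controlled by continuous functions. The underlying idea is the upper semicontinuity of partial entropy, known for expanding foliations \cite{Ya} and for affine systems \cite{Fe}. The use of Bowen balls of variable radius goes back to Ma\~n\'e \cite{Ma}.

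Section \ref{general} contains the definitions and the main theorem. Section \ref{appl} gives the applications and the counterexample. The main theorem is proved in Section \ref{proof}.

\section{Large deviation estimates for hyperbolic measures}\label{general}

Let $M$ be a closed connected Riemannian manifold of dimension $m$, and let $g$ be a $C^{1+\alpha}$ diffeomorphism of $M$, with $0<\alpha\le1$. Let $\mu$ be an ergodic probability measure with entropy $h>0$ and Lyapunov exponents $\chi_1\ge\dots\ge\chi_m$. We assume that $\mu$ is hyperbolic, that is, no $\chi_i$ is zero. By Ruelle's inequality both signs occur. Put $\Lambda_k=\chi_1+\dots+\chi_k$, and let $B_n(x,\rho)$ be the open ball for the metric $d_n(x,y)=\max_{0\le j\le n}d(g^jx,g^jy)$. Sets $A_n$ are called \emph{exponentially small} if $\limsup\frac1n\log\mu(A_n)<0$.

\begin{Df}
The measure $\mu$ has exponential rates if, for every $\epsilon>0$, the following sets are exponentially small:
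\begin{enumerate}
\item[{\bf R1}] $\{x:|\frac1n\sum_{j<n}\phi(g^jx)-\int\phi\,d\mu|>\epsilon\}$, for each continuous function $\phi$;
\item[{\bf R2}] $\{x:\mu(B_n(x,\rho))>e^{-n(h-\epsilon)}\}$, for some $\rho=\rho(\epsilon)>0$;
\item[{\bf R3}] $\{x:\log\|\wedge^kD_xg^n\|<n(\Lambda_k-\epsilon)\}$, for $1\le k\le m$.
\end{enumerate}
\end{Df}

\begin{Df}
The Lyapunov dimension of $\mu$ is
\begin{equation}\label{lyap}
D_\mu=\min_{a,b\ge0}\Big\{(a+b)h+\sum_{\chi_i>0}(1-a\chi_i)^++\sum_{\chi_i<0}(1-b|\chi_i|)^+\Big\}.
\end{equation}
\end{Df}

This is the usual upper bound for $d_\mu$, in which the entropy fills the weakest unstable and stable directions first. For an SRB measure it is the Kaplan--Yorke dimension. On a surface, the choice $a=1/\chi_1$, $b=1/|\chi_2|$ and Young's formula $d_\mu=h/\chi_1+h/|\chi_2|$ \cite{Y82} give $D_\mu=d_\mu$.

For early returns we also use the following condition. It holds when correlations of Lipschitz functions decay exponentially, possibly up to a finite period.
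\begin{enumerate}
\item[{\bf M}] There are $C>0$ and $\theta\in(0,1)$ such that, for all Lipschitz $\phi\ge0$ and all $k\ge1$,
$$\int\phi\cdot\phi\circ g^k\,d\mu\le C\Big(\int\phi\,d\mu\Big)^2+C\theta^k\|\phi\|_{\rm Lip}^2.$$
\end{enumerate}

\begin{Th}\label{main}
Let $\mu$ be an ergodic hyperbolic measure of positive entropy with exponential rates. For every $\epsilon>0$ there is $c>0$ such that, for all small $r$,
\begin{gather}
\mu\{x:\mu(B(x,r))\ge r^{d_\mu-\epsilon}\}\le r^c,\label{heavy}\\
\mu\{x:\mu(B(x,r))\le r^{D_\mu+\epsilon}\}\le r^c,\qquad
\mu(\tau_r\ge r^{-D_\mu-\epsilon})\le r^c.\label{late}
\end{gather}
If {\bf M} holds, then also
\begin{equation}\label{early}
\mu(\tau_r\le r^{-d_\mu+\epsilon})\le r^c.
\end{equation}
\end{Th}

No domination, transversality or explicit value of $d_\mu$ is required in \eqref{heavy} and \eqref{early}. In \eqref{late} one cannot replace $D_\mu$ by $d_\mu$; see Theorem \ref{counter}. The constant $c$ comes from a compactness argument. We neither compute it nor claim that the lower limits \eqref{rates} are limits.

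Estimate \eqref{heavy} has a consequence for the generalized dimensions
$$\underline{HP}_\mu(q)=\liminf_{r\to0}\frac{\log\int\mu(B(x,r))^{q-1}d\mu(x)}{(q-1)\log r}.$$
For $q>1$ they never exceed $d_\mu$, and \eqref{heavy} bounds the integral by $r^{(q-1)(d_\mu-\epsilon)}+r^c$. Hence
\begin{equation}\label{HP}
\lim_{q\downarrow1}\underline{HP}_\mu(q)=d_\mu.
\end{equation}

We pass from \eqref{heavy} to \eqref{early} by the following proposition, proved at the end of Section \ref{proof}.

\begin{Prop}\label{compare}
Suppose that $\mu$ has exponential rates and satisfies {\bf M}, or that $\mu$ is a non-atomic equilibrium state of a H\"older potential on a transitive repeller. For $0<s<s'$ there is $c>0$ such that, for all small $r$,
$$\mu\{x:\tau_r(x)\le r^{-s}\text{ and }\mu(B(x,3r))\le r^{s'}\}\le r^c.$$
\end{Prop}

\section{Large deviation estimates for surface diffeomorphisms and non-conformal repellers}\label{appl}

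We state four results and then prove them. The first concerns non-uniformly hyperbolic systems.

\begin{Th}\label{surface}
Let $\mu$ be the SRB measure of a H\'enon map at Benedicks--Carleson parameters, or an ergodic measure of maximal entropy of a $C^\infty$ diffeomorphism of a closed surface with positive topological entropy. For every $\epsilon>0$ there is $c>0$ such that, for all small $r$,
$$\mu\Big(\Big|\frac{\log\tau_r(x)}{-\log r}-d_\mu\Big|>\epsilon\Big)+\mu\Big(\Big|\frac{\log\mu(B(x,r))}{\log r}-d_\mu\Big|>\epsilon\Big)\le r^c.$$
\end{Th}

For repellers and self-affine measures we write $d_\mu=\dim_H\mu$. For a repeller, $D_\mu$ is given by \eqref{lyap} with no negative exponents.

\begin{Th}\label{uniform}
Let $J$ be an infinite transitive repeller of a $C^{1+\alpha}$ map, or an infinite transitive locally maximal hyperbolic set of a $C^{1+\alpha}$ diffeomorphism, in any dimension. Let $\mu$ be the equilibrium state of a H\"older potential on $J$. If {\bf R3} holds, then so do \eqref{heavy}, \eqref{late} and \eqref{early}.
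\end{Th}

Condition {\bf R3} was studied by Gou\"ezel and Stoyanov \cite{GS}. They prove it when the tangent bundle over $J$ has a continuous invariant flag such that the cocycle on each successive quotient, lifted to the Markov coding, is of one of the following kinds:
\begin{itemize}
\item it has a single Lyapunov exponent;
\item it is locally constant;
\item it has invariant continuous holonomies, and is two-dimensional or pinching and twisting.
\end{itemize}
This covers hyperbolic toral automorphisms, piecewise affine repellers, and the open class of systems with a dominated splitting into lines. We do not know whether {\bf R3} can be omitted from Theorem \ref{uniform}. Both quantities \eqref{rates} are positive if moreover $d_\mu=D_\mu$. By \cite{BHR} this equality holds, for instance, for Bernoulli measures on strongly separated planar self-affine sets with strongly irreducible and proximal linear parts.

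For the dimension estimate no separation is needed. The next result extends the theorem of \cite{SS} from self-similar to self-affine measures.

\begin{Th}\label{affine}
Let $\mu=\sum_ip_i(f_i)_*\mu$ be the probability measure defined by finitely many invertible affine contractions $f_i$ of $\mathbb R^m$ and a probability vector $(p_i)$. Then \eqref{heavy} and \eqref{HP} hold.
\end{Th}

Finally, the estimate of \cite{CRS} for late returns does not extend to all repellers.

\begin{Th}\label{counter}
There is a $C^\infty$ repeller in the plane, conjugate to a full shift, whose measure of maximal entropy satisfies {\bf R1}--{\bf R3} and {\bf M}, and for which
$$d_\mu\le\frac3{10}\quad\text{and}\quad\lim_{r\to0}\frac{\log\mu(\tau_r\ge r^{-1/2})}{\log r}=0.$$
There is also a $C^\infty$ horseshoe in dimension three with these properties.
\end{Th}

To verify exponential rates on surfaces we adapt an argument of Marton and Shields \cite{MS}. Let $\PP$ be an ergodic measure for the shift $S$ on $\mathcal A^{\mathbb Z}$, with $\mathcal A$ countable. We say that $\PP$ has the \emph{blowing-up property} if for every $\eta>0$ there is $c>0$ with the following property for large $n$: if a set of words of length $n$ has probability at least $e^{-cn}$, then its Hamming neighbourhood of radius $\eta n$ has probability at least $c$. A map on $\mathcal A^{\mathbb Z}$ is \emph{finitary} if its restriction to an invariant set of full measure is continuous. We work on that set.

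\begin{Lem}\label{blow}
Suppose that $\PP$ has the blowing-up property and that $\mu=\pi_*\PP$, where $\pi$ is finitary and $\pi\circ S=g\circ\pi$. Then {\bf R1} and {\bf R2} hold. If $M$ is a surface and the unstable direction $E^u(\pi\omega)$ is finitary, then {\bf R3} holds too.
\end{Lem}

\begin{proof}
Let $\phi$ be a bounded function of finitely many coordinates. Changing $\eta n$ symbols changes its Birkhoff average by $O(\eta)$. If its $\epsilon$-deviation sets were not exponentially small, its $\epsilon/2$-deviation sets would therefore have probability at least $c$ infinitely often, contradicting the ergodic theorem. A bounded finitary function lies between its infimum and its supremum over long cylinders, and these two functions have close integrals. So it also has exponentially small deviation sets. This gives {\bf R1}. Applied to $\log\|Dg|E^u\|$ and $\log|\det Dg|$, it gives {\bf R3} on a surface.

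For {\bf R2}, take a finite partition $\mathcal P$ of $M$ with boundary of measure zero and $h_\mu(g,\mathcal P)>h-\epsilon/2$. Fix a small $\kappa>0$. Let $V$ be the union of those cylinders $[\omega_{-K}\dots\omega_K]$ for which the $\rho$-neighbourhood of the image under $\pi$ lies in one element of $\mathcal P$. For small $\rho$ and large $K$ we have $\PP(V)>1-\kappa$. The set
$$A_n=\{x:\mu(B_n(x,\rho/2))>e^{-n(h-\epsilon)}\}$$
is covered by at most $e^{n(h-\epsilon)}$ balls $B_n(x_i,\rho)$. Suppose that it is not exponentially small. Remove from $\pi^{-1}A_n$ the exponentially small set of sequences that are outside $V$ at more than $\kappa n$ of the first $n$ times. Take the Hamming neighbourhood of radius $\kappa n/(2K+1)$ of the remaining words $\omega_{-K}\dots\omega_{n+K}$. For infinitely many $n$ we obtain a set of probability at least $c$, on which the $\mathcal P$-name of length $n$ of $\pi\omega$ differs from that of some $x_i$ in at most $2\kappa n$ places. For small $\kappa$ there are at most $e^{n(h-2\epsilon/3)}$ such names. This contradicts the Shannon--McMillan--Breiman theorem.
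\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
We use the concentration inequality
$$\PP(|\Phi-\mathbb E\Phi|>t)\le2e^{-t^2/Cn}$$
for functions $\Phi$ on $\mathcal A^n$ that are $1$-Lipschitz for the Hamming distance. It holds for the itinerary process of a mixing Young tower, in the sense of \cite{Y98}, with exponential tails \cite{CG}. It also holds for a stationary irreducible aperiodic Markov chain whose return time to a state has an exponential moment \cite{DG}. Taking for $\Phi$ the distance to a set of words gives the blowing-up property. If the tower or the chain has period $t_0$, we condition on the phase and apply the inequality to blocks of length $t_0$, with the same conclusion.

The H\'enon map on a large disc extends to a diffeomorphism of the sphere. By \cite{BY,Y98}, its SRB measure is modelled by a Young tower with exponential tails and has exponential decay of correlations. The two-sided itinerary determines the point continuously, by forward contraction on stable curves and backward contraction on unstable curves. It also determines $E^u$ continuously, since the unstable curves of the base form a continuous family of $C^1$ curves.

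In the second case, Buzzi, Crovisier and Sarig \cite{BCS} prove that $\mu$ is exponentially mixing up to a period, and that it is a H\"older image of the measure of maximal entropy of an irreducible strongly positively recurrent Markov shift. The latter is a Markov chain whose return times have an exponential moment. In this coding $E^u$ is H\"older continuous \cite{Sar,BCS}.

In both cases Lemma \ref{blow} and Theorem \ref{main} apply, and $D_\mu=d_\mu$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{uniform} and \ref{affine}]
For H\"older equilibrium states, {\bf M} and {\bf R1} are classical \cite{Bo2,Y90}, and {\bf R2} follows from {\bf R1} and the Gibbs inequality. This settles hyperbolic sets. We reduce the other cases to diffeomorphisms.

A fine Markov partition of a repeller gives a subshift of finite type, a coding $\pi$ and a Gibbs measure projecting to $\mu$. It also gives embeddings $g_i=g|V_i$ of closed balls $V_i\supset\pi[i]$ with $\pi(S\omega)=g_{\omega_0}(\pi\omega)$. A non-atomic self-affine measure has the same description, with a Bernoulli measure and $g_i=f_i^{-1}$. There {\bf R3} holds by \cite{GS}, since the cocycle is locally constant. (An atomic self-affine measure is a point mass, and there is nothing to prove.) Only a neighbourhood of the support matters, so we may take the ambient manifold $M$ closed and connected.

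Choose disjoint closed intervals $I_i\subset(0,1)$ of length $\kappa$ and affine bijections $\phi_i,\psi_i:[0,1]\to I_i$. Put
$$\hat g(x,s,t)=(g_i(x),\phi_i^{-1}(s),\psi_i(t))\quad\text{on }V_i\times I_i\times[0,1].$$
The domains are disjoint boxes, and so are the images. With suitable orientations of the $\psi_i$, the disc theorem extends $\hat g$ to a diffeomorphism of $M\times S^2$. It has an invariant set conjugate to the two-sided subshift and contained in $M\times C_\phi\times C_\psi$, where $C_\phi$ and $C_\psi$ are the Cantor sets generated by the $\phi_i$ and the $\psi_i$. The Gibbs measure $\hat\mu$ on this set is hyperbolic and projects to $\mu$. It has exponential rates, because the two new directions have constant derivative. Moreover,
$$d_{\hat\mu}\ge d_\mu,\qquad D_{\hat\mu}\le D_\mu+2h/\log(1/\kappa),$$
the second inequality being needed only for repellers.

Take $\kappa$ so small that both Cantor sets have dimension at most $\epsilon/4$. The set in \eqref{heavy} is covered by at most $r^{-d_\mu+\epsilon}$ balls of radius $2r$. Its preimage in the support of $\hat\mu$ is thus covered by $O(r^{-d_\mu+\epsilon/2})$ sets of diameter less than $r$. The points $z$ of this preimage with $\hat\mu(B(z,r))\le r^{d_\mu-\epsilon/4}$ have total measure $O(r^{\epsilon/4})$. The others have measure at most $r^c$ by Theorem \ref{main}. This proves \eqref{heavy}, and hence \eqref{HP}.

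For a repeller, if $z$ projects to $x$, then $\mu(B(x,r))\ge\hat\mu(B(z,r))$ and $\tau_r(x)\le\tau_r(z)$. So \eqref{late} follows by taking $\kappa$ small. Finally, \eqref{early} follows from \eqref{heavy} and Proposition \ref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\nu_p$ be the Bernoulli measure of parameter $p$ on $\{0,1\}^{\mathbb N}$, and fix a small $\gamma\in(0,1/8)$. There are numbers $p_k>1/2$ tending to $1/2$ and disjoint clopen sets $V_k$, $k\ge1$, with
$$\nu_{1/2}(V_k)\le\gamma2^{-k},\qquad\nu_{p_k}(V_k)>3/4.$$
Indeed, given $W=V_1\cup\dots\cup V_{k-1}$, choose $p_k$ so close to $1/2$ that $\nu_{p_k}(W)<1/8$. By mutual singularity there is a clopen set $W'$ with $\nu_{1/2}(W')\le\gamma2^{-k}$ and $\nu_{p_k}(W')>7/8$. Put $V_k=W'\setminus W$.

For $a,b\in\{0,1\}$ let $\phi_{a,b}(y)=4^{-10}y+(2a+b)/4$. These maps generate a Cantor set $Y$ of dimension $1/10$, whose points $y(\omega)$ are coded by $\omega=(a_j,b_j)_{j\ge0}$. Let $\psi_k$ be a smooth compactly supported function that agrees on $Y$ with the indicator of $\{(a_j)\in V_k\}$. Choose $\epsilon_k>0$ decreasing so fast that $\psi=\sum\epsilon_k\psi_k$ is $C^\infty$ with $\|\psi\|_{C^1}<1/10$. The four contractions
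$$f_{a,b}(x,y)=\big(x/2+b\psi(y),\ \phi_{a,b}(y)\big)$$
map their attractor $J$ to disjoint sets, so their inverses define a $C^\infty$ repeller $(J,g)$. The point coded by $\omega$ has first coordinate
$$x(\omega)=\sum_{j\ge0}2^{-j}\zeta_j,\qquad\zeta_j=b_j\,\psi(y(S^{j+1}\omega)).$$
The measure of maximal entropy $\mu$ is the uniform Bernoulli measure, and it satisfies {\bf R1}, {\bf R2} and {\bf M}. It satisfies {\bf R3} because $Dg$ is triangular with constant diagonal.

If $\gamma$ is small, the entropy of $\zeta_0$ is less than $\frac1{10}\log2$. By the Shannon--McMillan--Breiman theorem, almost surely and for large $n$, the word $\zeta_0\dots\zeta_{n-1}$ belongs to a fixed family of at most $2^{n/10}$ words. Each word determines $x$ up to $2^{-n}$. Hence $d_\mu\le\frac1{10}+\frac1{10}$.

Now fix $k$ and let $n=\lfloor\log_2(1/r)\rfloor$. For $\mathbf a=(a_j)$ put $I(\mathbf a)=\{j<n:S^{j+1}\mathbf a\in V_k\}$, and let $A_n=\{\mathbf a:\#I(\mathbf a)\ge3n/4\}$. By the ergodic theorem $\nu_{p_k}(A_n)\to1$. Since $A_n$ depends on $n+O_k(1)$ coordinates, we get $\nu_{1/2}(A_n)\ge c_k(2p_k)^{-n}$ for some $c_k>0$ and large $n$.

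Let $Z_r=\{z\in J:\mu(B(z,3r))\le r^{2/3}\}$. Its complement in $J$ is covered by at most $r^{-2/3}$ balls of radius $6r$. Condition on $\mathbf a\in A_n$ and on the $b_j$ with $j\notin I(\mathbf a)$. Then $x(\omega)$ is uniformly distributed on at least $2^{3n/4}$ points that are $\epsilon_k2^{-n}$-separated. So the conditional probability of $J\setminus Z_r$ is $O_k(r^{3/4-2/3})$. It follows that $\mu(Z_r)\ge\frac12c_k(2p_k)^{-n}$ for small $r$. As $k$ is arbitrary, $\mu(Z_r)=r^{o(1)}$. Proposition \ref{compare} now gives
$$\mu(\tau_r\ge r^{-1/2})\ge\mu(Z_r)-r^c=r^{o(1)}.$$

For the horseshoe take $(z,t)\mapsto(g(z),\phi_{a_0,b_0}(t))$ near $J\times Y$. This adds at most $1/10$ to the dimension and does not decrease return times.
\end{proof}

\section{Proof of the main result}\label{proof}

Fix $\Gamma\ge2$ with $\|Dg^{\pm1}\|\le\Gamma$, and an integer $T>\max_i1/|\chi_i|$. Let $\lambda_1>\dots>\lambda_u$ be the distinct positive exponents. Let $W^i(x)$ be the strong unstable manifold corresponding to $\lambda_1,\dots,\lambda_i$. We use the following results; see \cite{Br} for the regularity $C^{1+\alpha}$.

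\begin{Th}[\cite{LY,BPS}]\label{LYth}
There are numbers $0=h_0\le h_1\le\dots\le h_u=h$ and measurable partitions $\xi_i$, with conditional measures $\mu^i_x$, such that for $1\le i\le u$ and almost every $x$:
\begin{enumerate}
\item[(i)] $\xi_i(x)$ is contained in $W^i(x)$ and contains a ball of $W^i(x)$ around $x$, of measurable positive radius;
\item[(ii)] $\limsup_n-\frac1n\log\mu^i_x(B_n(x,\rho))\le h_i$ for every $\rho>0$.
\end{enumerate}
Moreover $d_\mu=\delta^u+\delta^s$, where $\delta^u=\sum_{i=1}^u(h_i-h_{i-1})/\lambda_i$ and $\delta^s$ is the same quantity for $g^{-1}$.
\end{Th}

By Brin and Katok \cite{BK}, (ii) also holds with $\mu$ and $h$ in place of $\mu^i_x$ and $h_i$. We need one consequence of the stable manifold theorem \cite{Ru}. If $i<u$ and $\lambda_{i+1}<\gamma<\lambda_i$, then for almost every $x$ and every $C$ the set
\begin{equation}\label{leaf}
\{y:d(g^{-l}x,g^{-l}y)\le Ce^{-\gamma l}\text{ for all }l\ge0\}
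\end{equation}
is relatively compact in the leaf $W^i(x)$. Indeed, by recurrence, its image under some $g^{-l}$ lies in the local manifold of $g^{-l}x$.

From now on $n$ runs through an infinite set of integers.

\begin{Df}
A sequence of sets $E_n\subset M$ is typical if, for every continuous $\phi$ and every $k$,
\begin{align}
\sum_{j\le l<j'}\phi(g^lx)&=(j'-j)\int\phi\,d\mu+o(n),\label{T1}\\
\log\|\wedge^kD_{g^jx}g^{j'-j}\|&\ge(j'-j)\Lambda_k-o(n),\label{T2}
\end{align}
uniformly in $x\in E_n$ and $-Tn\le j\le j'\le Tn$.
\end{Df}

Subsets of typical sets are typical. A typical sequence for $g$ is also typical for $g^{-1}$, because $\|\wedge^kA^{-1}\|=\|\wedge^{m-k}A\|/|\det A|$.

\begin{Lem}\label{extract}
Assume {\bf R1} and {\bf R3}. If $\mu(A_n)=e^{-o(n)}$, then there is a typical sequence $E_n\subset A_n$ with $\mu(E_n)=e^{-o(n)}$.
\end{Lem}

\begin{proof}
Let $(\phi_t)$ be dense in $C(M)$. Let $Z^t_n$ be the set of points for which, for some $j$ and $j'$, an error larger than $n/t$ occurs in \eqref{T1} for one of $\phi_1,\dots,\phi_t$, or in \eqref{T2}. Such an error forces $j'-j\ge c_tn$ for some $c_t>0$. There are $O(n^2)$ pairs $(j,j')$ and $\mu$ is invariant, so $Z^t_n$ is exponentially small for each $t$. Take $E_n=A_n\setminus Z_n^{t(n)}$, with $t(n)\to\infty$ slowly enough that $\mu(E_n)\ge\mu(A_n)/2$.
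\end{proof}

The core of the proof is the next proposition. It holds for every ergodic hyperbolic measure of positive entropy, with no assumption on rates.

\begin{Prop}\label{cover}
Let $(E_n)$ be typical and let $\rho_*>0$.
\begin{enumerate}
\item[(a)] If $0\le k_n\le Tn$, then $E_n$ is covered by $e^{k_nh+o(n)}$ sets of $d_{k_n}$-diameter less than $\rho_*$.
\item[(b)] If $\diam E_n\le e^{-n}$, then $E_n$ is covered by $e^{(Th-\delta^u)n+o(n)}$ sets of $d_{Tn}$-diameter less than $\rho_*$.
\item[(c)] $E_n$ is covered by $e^{D_\mu n+o(n)}$ sets of diameter at most $e^{-n}$.
\end{enumerate}
\end{Prop}

We prepare its proof with four lemmas. Fix $\eta>0$ such that $10\eta$ is smaller than $\alpha$, than each $|\chi_i|$, and than each non-zero difference of exponents. It suffices to prove the proposition with $O(\eta n)$ in place of $o(n)$, where the implied constants depend only on $g$, $\mu$ and $T$. The parameters are chosen in the order $\eta$, $L$, $\sigma$, $\rho$, $(U,K)$, and then $n$ is taken large.

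Put $G=g^L$ and $p=\lfloor Tn/L\rfloor$. For $x\in E_n$ write $A_j=D_{G^jx}G$.

\begin{Lem}\label{flag}
Let $L$ be large. For large $n$ and each $x\in E_n$, there are positive integers $\beta_j$, $-p\le j<p$, bounded in terms of $L$, with $\sum_j\beta_j\le\eta^2n$. There are also $k$-dimensional subspaces $F^k_j\subset T_{G^jx}M$, $1\le k<m$, such that $A_jF^k_j=F^k_{j+1}$ and
\begin{gather*}
\|A_j\|\le e^{L\chi_1+\beta_j-1},\qquad|A_jv|\ge e^{L\chi_k-\beta_j+1}|v|\quad\text{for }v\in F^k_j,\\
\dist(A_jv,F^k_{j+1})\le e^{L\chi_{k+1}+\beta_j-1}\dist(v,F^k_j)\quad\text{for all }v.
\end{gather*}
\end{Lem}

\begin{proof}
Consider the continuous function $\Delta(y)=\sum_{k=1}^m\big|\log\|\wedge^kD_yG\|-L\Lambda_k\big|$. By Kingman's theorem $\int\Delta\,d\mu=o(L)$. Also $|\Delta\circ g-\Delta|\le C_0=2m^2\log\Gamma$. So, for an integer $1\le P\le L$, we have $\Delta(y)\le C_0P+P^{-1}\sum_{l<L}\Delta(g^ly)$. By \eqref{T1},
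$$\sum_{-p\le j<p}\Delta(G^jx)\le2Tn\Big(\frac{C_0P}L+\frac1P\int\Delta\,d\mu\Big)+o(n).$$
With $P=1+\lfloor(L\int\Delta\,d\mu)^{1/2}\rfloor$, the bracket tends to zero as $L\to\infty$.

Let $F^k_{-p}$ be a $k$-plane whose volume is most expanded by $DG^{2p}$, and let $F^k_j$ be its images. Put $J^k_j=\log|\det(A_j|F^k_j)|$. Then $J^k_j-L\Lambda_k\le\Delta(G^jx)$, while $\sum_j(J^k_j-L\Lambda_k)\ge-o(n)$ by \eqref{T2}. Therefore
$$\sum_j|J^k_j-L\Lambda_k|\le2\sum_j\Delta(G^jx)+o(n).$$
It follows that $\beta_j=1+\lceil\Delta(G^jx)+\sum_k|J^k_j-L\Lambda_k|\rceil$ has sum at most $\eta^2n$ when $L$ and then $n$ are large. The bound on $\|A_j\|$ is immediate. The other two follow from the volume inequalities
$$e^{J^k_j}|v|\le\|\wedge^{k-1}A_j\|\,|A_jv|\quad(v\in F^k_j),\qquad
e^{J^k_j}\dist(A_jv,F^k_{j+1})\le\|\wedge^{k+1}A_j\|\dist(v,F^k_j).\qedhere$$
\end{proof}

For $0\le j\le p$ define
$$\ell_j=\max_{j\le j'\le p}\sum_{j\le l<j'}(\beta_l-\eta L),\qquad\sigma_j=\sigma e^{-2\ell_j},\qquad\rho_j=\rho e^{-2\ell_j/\alpha}.$$
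Then
\begin{equation}\label{ell}
0\le\ell_j\le\eta^2n,\qquad\ell_j\ge\ell_{j+1}+\beta_j-\eta L,\qquad\#\{j:\ell_j>0\}\le\eta n/L.
\end{equation}
The last bound holds because these indices are covered by disjoint intervals on which the mean of $\beta_l$ exceeds $\eta L$. We also define the cones $\mathcal C^k_j=\{v:\dist(v,F^k_j)\le\sigma_j|v|\}$.

\begin{Lem}\label{cone}
The following holds if $\sigma$, and then $\rho$, are small enough. Let $0\le j<p$, let $y,y'$ be within $\rho_j$ of $G^jx$, and put
$$v=\exp_{G^jx}^{-1}y-\exp_{G^jx}^{-1}y',\qquad v'=\exp_{G^{j+1}x}^{-1}Gy-\exp_{G^{j+1}x}^{-1}Gy'.$$
Then $|v'|\le e^{L\chi_1+\beta_j}|v|$. Moreover, if $\chi_k>\chi_{k+1}$:
\begin{enumerate}
\item[(i)] if $v\in\mathcal C^k_j$, then $v'\in\mathcal C^k_{j+1}$ and $|v'|\ge e^{L\chi_k-\beta_j}|v|$;
\item[(ii)] if $v\notin\mathcal C^k_j$, then $\dist(v',F^k_{j+1})\le e^{L\chi_{k+1}+\beta_j}\dist(v,F^k_j)$.
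\end{enumerate}
\end{Lem}

\begin{proof}
In these charts the derivative of $G$ at $z$ differs from $A_j$ by at most $C_L|z|^\alpha$, for a constant $C_L$. If $C_L\rho^\alpha\le\sigma^2$, we get $|v'-A_jv|\le\sigma\sigma_j|v|$. Recall that $\beta_j$ and $\|A_j\|$ are bounded in terms of $L$. For small $\sigma$, Lemma \ref{flag} gives the first assertion and
$$\dist(v',F^k_{j+1})\le e^{L\chi_{k+1}+\beta_j}\max\{\dist(v,F^k_j),\sigma_j|v|\},$$
which contains (ii). If $v\in\mathcal C^k_j$, then
$$|v'|\ge\big((1-\sigma)e^{L\chi_k-\beta_j+1}-\sigma\|A_j\|-\sigma\big)|v|\ge e^{L\chi_k-\beta_j}|v|.$$
The last two displays and \eqref{ell} give $\dist(v',F^k_{j+1})\le\sigma_je^{2(\beta_j-\eta L)}|v'|\le\sigma_{j+1}|v'|$.
\end{proof}

We also require $\Gamma^L\rho<\min\{1,\rho_*\}$. For $K\in\mathbb N\cup\{\infty\}$ put $R^u_K(z)=M$ and, for $1\le i<u$,
$$R^i_K(z)=\{y:d(G^{-l}y,G^{-l}z)\le e^{-lL(\lambda_i-\eta)}\text{ for all integers }0\le l\le K\}.$$
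The next lemma replaces the conditional measures by a statement about an open set and finitely many iterates.

\begin{Lem}\label{compact}
There are an open set $U$ with $\mu(U)>1-\eta/L$ and an integer $K$ with the following property. For each $z\in U$ and $1\le i\le u$ there is $1\le N\le K$ such that $R^i_K(z)\cap U$ is covered by at most $e^{NL(h_i+\eta)}$ sets of $d_{NL}$-diameter at most $\rho$.
\end{Lem}

\begin{proof}
We may treat each $i$ separately, then intersect the open sets and take the largest $K$. Let $i<u$. Choose $s>0$, $t_0$ and a compact set $Y$ with $\mu(Y)>1-\eta/(uL)$, such that for each $y\in Y$:
\begin{itemize}
\item $R^i_\infty(y)$ is relatively compact in $W^i(y)$, as allowed by \eqref{leaf};
\item $\xi_i(y)$ contains the ball of radius $s$ around $y$ in $W^i(y)$;
\item $\mu^i_y(B_t(y,\rho/4))\ge e^{-t(h_i+\eta/2)}$ for all $t\ge t_0$.
\end{itemize}
Let $z\in Y$. Points of $R^i_\infty(z)\cap Y$ in different atoms of $\xi_i$ are $s$-separated in the leaf, so this set meets finitely many atoms. In one atom, a $\rho/2$-separated subset of $Y$ for $d_t$ has at most $e^{t(h_i+\eta/2)}$ points. Hence, for some $N=N(z)$, the set $R^i_\infty(z)\cap Y$ lies in a union $O_z$ of at most $e^{NL(h_i+\eta)}$ open balls $B_{NL}(\cdot,\rho/2)$. For $i=u$ we get the same conclusion from the Brin--Katok theorem, using $\mu$ and the trivial partition.

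Let $U_K$ be the open $1/K$-neighbourhood of $Y$. Suppose that for every $K$ the assertion fails for $(U_K,K)$ at a point $z_K\in U_K$. Along a subsequence, $z_K\to z\in Y$. Every limit of points $y_K\in R^i_K(z_K)\cap U_K$ along this subsequence belongs to $R^i_\infty(z)\cap Y$. Thus $R^i_K(z_K)\cap U_K\subset O_z$ for large $K\ge N(z)$ in the subsequence, a contradiction.
\end{proof}

Call $j\in[0,p)$ \emph{regular} for $x$ if $G^jx\in U$ and
\begin{equation}\label{regular}
\beta_l+\dots+\beta_{j-1}\le(j-l)\eta L\quad\text{for all }0\le l<j.
\end{equation}
As in \eqref{ell}, condition \eqref{regular} fails for at most $\eta n/L$ indices. Since $M\setminus U$ is closed, \eqref{T1} shows that $g^lx\notin U$ for at most $T\eta n/L+o(n)$ times $l\in[0,Tn)$. So only $O(\eta n/L)$ indices are not regular.

Divide $E_n$ into \emph{classes}, on each of which the sequence $(\beta_j)$ and the set of regular indices are constant. There are at most $2^{\eta^2n}2^p=e^{O(\eta n)}$ classes. The radii $\rho_j$ are constant on a class. A subset $Q$ of a class is called \emph{$j$-fine} if $\diam G^lQ\le\rho_l$ for $0\le l\le j$.

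\begin{Lem}\label{count}
Let $E$ be a class, let $0\le q_0\le q\le p$, and let $i(j)\in\{1,\dots,u\}$ be non-decreasing on $[q_0,q)$. Suppose that
\begin{equation}\label{incl}
G^jQ\subset R^{i(j)}_K(G^jx)
\end{equation}
whenever $j\in[q_0,q)$ is regular, $Q\subset E$ is $j$-fine and $x\in Q$. Then every $q_0$-fine subset of $E$ splits into at most $\exp\big(L\sum_{q_0\le j<q}h_{i(j)}+O(\eta n)\big)$ sets that are $q$-fine.
\end{Lem}

\begin{proof}
If $Q$ is $j$-fine, then $\diam G^{j+1}Q\le\Gamma^Le^{2\eta L/\alpha}\rho_{j+1}$ by \eqref{ell}. So $Q$ splits into at most $e^{CL}$ sets that are $(j+1)$-fine, where $C$ depends only on $g$. Call this a crude step.

Put $c_j=L(h_{i(j)}+\eta)$, and add $CL$ to $c_j$ if $j$ is not regular, or $j>q-K$, or $\ell_{j+1}>0$. The added terms have sum $O(\eta n)$. We show by downward induction that a $j$-fine set $Q$ splits into at most $\exp(c_j+\dots+c_{q-1})$ sets that are $q$-fine.

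If $j$ is not regular or $j>q-K$, make a crude step. Otherwise $G^jQ\subset R^{i(j)}_K(G^jx)\cap U$. By Lemma \ref{compact} there is $N\le K$ such that $Q$ splits into at most $e^{NL(h_{i(j)}+\eta)}$ sets $Q'$ with $\diam G^lQ'\le\rho$ for $j\le l\le j+N$. To make these sets $(j+N)$-fine, we need crude steps only at those $l\in[j,j+N)$ with $\ell_{l+1}>0$. Since $h_{i(l)}$ is non-decreasing, we obtain at most $\exp(c_j+\dots+c_{j+N-1})$ sets. The induction hypothesis applies to each of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
(a) Since $\rho_0\ge\rho e^{-2\eta^2n/\alpha}$, each class splits into $e^{O(\eta n)}$ sets that are $0$-fine. With $i(j)\equiv u$, condition \eqref{incl} is trivial. So for every $q\le p$ the set $E_n$ splits into $e^{qLh+O(\eta n)}$ sets that are $q$-fine. For $q=\lfloor k_n/L\rfloor$ these have $d_{k_n}$-diameter at most $\Gamma^L\rho<\rho_*$.

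\medskip
(b) Fix a class $E$. Put $j_i=\lfloor(1-\eta)n/(L\lambda_i)\rfloor$ for $1\le i\le u$, and $j_{u+1}=p$. Let $i(j)=i$ for $j_i\le j<j_{i+1}$. For $x,y\in E$ and $l\le j_1$, the first assertion of Lemma \ref{cone} gives by induction
$$d(G^lx,G^ly)\le e^{-n+lL\lambda_1+\beta_0+\dots+\beta_{l-1}}\le e^{-\eta n+\eta^2n}\le\rho_l.$$
Thus $E$ is $j_1$-fine.

We now check \eqref{incl}. Let $j$ be regular with $i=i(j)<u$, and let $x,y$ belong to a $j$-fine set. For large $n$ we have $j\ge K$. Choose $k$ with $\chi_k=\lambda_i$ and $\chi_{k+1}=\lambda_{i+1}$. Put $v_l=\exp_{G^lx}^{-1}G^ly$ for $0\le l\le j$, and consider an index $l\in[j-K,j]$.

If $v_l\in\mathcal C^k_l$, then Lemma \ref{cone}(i) applies at all times from $l$ to $j-1$. By \eqref{regular},
$$|v_l|\le e^{-(j-l)L(\lambda_i-\eta)}|v_j|\le e^{-(j-l)L(\lambda_i-\eta)}.$$
If $v_l\notin\mathcal C^k_l$, then by (i) no earlier vector lies in its cone. Hence (ii) applies at all times from $0$ to $l-1$, and
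$$|v_l|\le\sigma_l^{-1}\dist(v_l,F^k_l)\le\sigma^{-1}e^{-n+lL\lambda_{i+1}+3\eta^2n}\le\sigma^{-1}e^{-\eta n+3\eta^2n}.$$
For large $n$ this is less than $e^{-KL\lambda_i}$. In both cases $|v_l|\le e^{-(j-l)L(\lambda_i-\eta)}$, which proves \eqref{incl}.

Apply Lemma \ref{count} with $q_0=j_1$ and $q=p$. Writing $t_i=1/\lambda_i$ and $t_{u+1}=T$, we have
$$L\sum_{j_1\le j<p}h_{i(j)}=n\sum_{i=1}^uh_i(t_{i+1}-t_i)+O(\eta n)=n(Th-\delta^u)+O(\eta n).$$
Summing over the classes gives (b).

\medskip
(c) The minimum in \eqref{lyap} is attained at some $a,b\in[0,T]$. Put $s_i=\min\{1,a\chi_i\}$ if $\chi_i>0$, and $s_i=\min\{1,b|\chi_i|\}$ otherwise. Then $D_\mu=(a+b)h+\sum_i(1-s_i)$.

Carry out the preceding constructions for $g^{-1}$ as well, with the same $L$, $\sigma$ and $\rho$, and denote its subspaces by $\bar F^k_j$. Let $C_1=7\alpha^{-1}\log\Gamma$ and $q=\lfloor an/L\rfloor$. By the proof of (a), $E_n$ splits into $e^{(a+b)hn+O(\eta n)}$ sets $Q$ that are $q$-fine for $g$, are $\lfloor bn/L\rfloor$-fine for $g^{-1}$, and have diameter at most $e^{-C_1\eta n}$. Fix such a set and a point $x\in Q$, and identify $Q$ with $\exp_x^{-1}Q$.

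For $s\in(0,1]$ let $k$ and $k'$ be the numbers of positive and of negative exponents with $s_i\ge s$. Put $H_s=F^k_0+\bar F^{k'}_0$, where a superscript $0$ means the zero subspace. Let $j=\lceil\eta n/L\rceil$. Lemma \ref{flag}, for $g$ and for $g^{-1}$, gives
\begin{equation}\label{split}
|D_xG^jv|\ge e^{jL\chi_k-\eta^2n}|v|\ \text{ on }F^k_0,\qquad|D_xG^jv|\le e^{\eta^2n}|v|\ \text{ on }\bar F^{k'}_0.
\end{equation}
So the sum is direct, and $H_s$ has codimension $\#\{i:s_i<s\}$. We claim that every difference $v$ of two points of $Q$ satisfies
\begin{equation}\label{angle}
|v|\ge e^{-(s-C_1\eta)n}\quad\Longrightarrow\quad\dist(v,H_s)\ge e^{-C_1\eta n}|v|.
\end{equation}

Suppose not. Then $v=v^++v^-+w$ with $v^+\in F^k_0$, $v^-\in\bar F^{k'}_0$ and $|w|<e^{-C_1\eta n}|v|$. Exchanging $g$ and $g^{-1}$ if necessary, we assume $|v^+|\ge|v^-|$. Then $|v^+|\ge|v|/3$, $k\ge1$ and $\chi_k>\chi_{k+1}$. Since $|v|\le1$, we have $a\chi_k\ge s\ge C_1\eta$, and so $j\le q$.

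Let $v_l$ be the difference of the two orbits in the chart at $G^lx$. Up to time $j$ they stay within $\Gamma^{jL}e^{-C_1\eta n}$ of the orbit of $x$. Since $jL\le2\eta n$, for large $n$ we get
$$|v_j-D_xG^jv|\le jC_L\big(\Gamma^{jL}e^{-C_1\eta n}\big)^\alpha\,\Gamma^{2jL}|v|\le|v|,\qquad|D_xG^jw|\le|v|.$$
Together with \eqref{split}, this yields
$$\dist(v_j,F^k_j)\le|v_j-D_xG^jv^+|\le7e^{\eta^2n}|v^+|,\qquad|v_j|\ge\tfrac12e^{jL\chi_k-\eta^2n}|v^+|.$$
As $jL\chi_k\ge10\eta^2n$ and $\sigma_j\ge\sigma e^{-2\eta^2n}$, we have $v_j\in\mathcal C^k_j$. By Lemma \ref{cone}(i),
$$|v_q|\ge\tfrac16e^{qL\chi_k-2\eta^2n}|v|\ge\tfrac16e^{-L\chi_k}e^{(C_1\eta-2\eta^2)n}.$$
For large $n$ this contradicts $|v_q|\le2\rho$, and \eqref{angle} is proved.

Let $s'<s$ be consecutive elements of $\{0,1,s_1,\dots,s_m\}$, and let $Q'\subset Q$ have diameter at most $e^{-s'n}$. By \eqref{angle}, the orthogonal projection onto $H_s^\perp$ sends $e^{-(s-C_1\eta)n}$-separated points of $Q'$ to $e^{-sn}$-separated points. Therefore $Q'$ splits into
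$$\exp\big((s-s')\,\#\{i:s_i<s\}\,n+O(\eta n)\big)$$
sets of diameter at most $e^{-sn}$. Multiplying over the at most $m+1$ consecutive pairs, we cover $Q$ by $\exp(n\sum_i(1-s_i)+O(\eta n))$ sets of diameter at most $e^{-n}$. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{heavy} fails. Then the set $A=\{x:\mu(B(x,r))\ge r^{d_\mu-\epsilon}\}$ has measure $r^{o(1)}$ along a sequence $r\to0$. Put $n=\lfloor-\log(4r)\rfloor$. By {\bf R2}, the invariance of $\mu$ and Lemma \ref{extract}, there are $\rho_*>0$ and typical sets $E_n\subset A$ of measure $e^{-o(n)}$ such that
\begin{equation}\label{bowen}
\mu\big(B_{2Tn}(g^{-Tn}x,\rho_*)\big)\le e^{-2Thn+\epsilon n/2}\quad\text{for }x\in E_n.
\end{equation}
The set $A$ is covered by at most $r^{-d_\mu+\epsilon}$ balls of radius $2r$. So there is $E_n'\subset E_n$ with
$$\diam E_n'\le e^{-n},\qquad\mu(E_n')\ge e^{-(d_\mu-\epsilon)n-o(n)}.$$
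Apply Proposition \ref{cover}(b) to $E_n'$, for $g$ and for $g^{-1}$, and intersect the two covers. This covers $E_n'$ by $e^{(2Th-\delta^u-\delta^s)n+o(n)}$ subsets, each of which is mapped by $g^{-Tn}$ into a ball as in \eqref{bowen}. Since $\delta^u+\delta^s=d_\mu$, we get
$$\mu(E_n')\le e^{-(d_\mu-\epsilon/2)n+o(n)},$$
a contradiction.

Next let $A$ be either of the sets in \eqref{late}. A measurable subset $Q\subset A$ of diameter less than $r$ has measure at most $r^{D_\mu+\epsilon}$. For the first set this is clear. For the second it holds because the sets $g^{-j}Q$, $0\le j<r^{-D_\mu-\epsilon}$, are disjoint. Suppose that $\mu(A)=r^{o(1)}$ along a sequence, and put $n=\lfloor-\log r\rfloor+1$. Lemma \ref{extract} gives typical sets $E_n\subset A$ of measure $e^{-o(n)}$. But Proposition \ref{cover}(c) gives $\mu(E_n)\le e^{-\epsilon n+o(n)}$. This contradiction proves \eqref{late}.

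For \eqref{early} we may assume $\epsilon<d_\mu$. Apply \eqref{heavy} with radius $3r$ and with $\epsilon/4$, and Proposition \ref{compare} with $s=d_\mu-\epsilon$ and $s'=d_\mu-\epsilon/2$.
\end{proof}

It remains to compare return times with the measure of balls. The treatment of returns at times larger than a multiple of $|\log r|$ follows \cite{Sa}.

\begin{proof}[Proof of Proposition \ref{compare}]
Let $n=\lfloor-\log r\rfloor$, and take $T$ so large that $\theta^T\le e^{-m-3}$. Let $(x_i)$ be a maximal $r$-separated subset of $Z=\{x:\mu(B(x,3r))\le r^{s'}\}$. Choose $r^{-1}$-Lipschitz functions $\phi_i$ lying between the indicators of $B(x_i,2r)$ and $B(x_i,3r)$. There are $O(r^{-m})$ of these balls, and their overlap is bounded. By {\bf M},
$$\mu\{x\in Z:d(g^kx,x)<r\}\le\sum_i\int\phi_i\cdot\phi_i\circ g^k\,d\mu=O\big(r^{s'}+r^{-m-2}\theta^k\big).$$
The sum over $Tn<k\le r^{-s}$ is $O(r^{s'-s}+r)$.

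We must still show that $\mu(\tau_r\le Tn)\le r^c$. Otherwise, along a sequence, there is $1\le k=k_n\le Tn$ such that $A_n=\{x:d(g^kx,x)<e^{-n}\}$ has measure $e^{-o(n)}$. Put $l=\lfloor n/(2\log\Gamma)\rfloor$. By {\bf R2} and Lemma \ref{extract}, there are $\rho>0$ and typical sets $E_n\subset A_n$ of measure $e^{-o(n)}$ on which
$$\mu(B_{k+l}(x,\rho))\le e^{-kh-lh/2}.$$
For $x\in E_n$ and $0\le j\le l$ we have $d(g^{k+j}x,g^jx)\le e^{-n/2}$. Hence, for $j\le k+l$, the point $g^jx$ is within $(l+1)e^{-n/2}$ of $g^{j\bmod k}x$. For large $n$, a subset of $E_n$ of $d_k$-diameter less than $\rho/2$ therefore has $d_{k+l}$-diameter less than $\rho$. By Proposition \ref{cover}(a), $E_n$ is covered by $e^{kh+o(n)}$ such subsets. So $\mu(E_n)\le e^{-lh/2+o(n)}$, a contradiction.

Typicality was used here only to obtain the last cover. For an equilibrium state on a repeller, {\bf R1} lets us choose $E_n$ so that the Birkhoff sum of length $k$ of the potential is within $o(n)$ of its mean. The Gibbs inequality then gives $\mu(B_k(x,\rho/10))\ge e^{-kh-o(n)}$ on $E_n$, and the same cover follows.
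\end{proof}

\end{document}
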